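\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\overline{\Omega}}
\DeclareMathOperator{\diver}{div}

\title{\textbf{Warped product splitting of capillary graphs under negative Ricci lower bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the splitting theorem of Colombo, Mari and Rigoli for capillary graphs from $\Ric\ge0$ to $\Ric\ge-(m-1)\kappa^2$, a problem posed by those authors. A stable graph over a parabolic domain, with mean curvature $H$, contact angle $\gamma$ and bounded Dirichlet data, satisfies $|H|\le(m-1)\kappa\sin\gamma$, and equality forces an exponential warped product. We also prove sharp bounds, with rigidity, for graphs meeting two plates at different angles. Stability can be replaced by a transversal Killing field, and then equality with $\kappa>0$ occurs only in the hyperbolic spaces of dimension $2$ and $3$. For $\kappa=0$ we recover the original theorem without its hypothesis on the size of the boundary.
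\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\Om,\sigma)$ be a complete, connected Riemannian manifold of dimension $m\ge2$, with interior $\Omega$ and non-empty smooth boundary. The closure of a smooth domain in a complete manifold is the main example. Denote by $\partial_j\Omega$ the boundary components and by $\bar\eta$ the exterior unit normal. A \emph{capillary graph} is the graph of a non-constant solution $u\in C^2(\Om)$ of
\begin{equation}\label{cap}
\begin{cases}
\diver\left(\dfrac{Du}{\sqrt{1+|Du|^2}}\right)=H & \text{on } \Omega,\\[3mm]
u=b_j,\quad \partial_{\bar\eta}u=c_j & \text{on } \partial_j\Omega,\\[1mm]
\inf_\Omega u>-\infty,
\end{cases}
\end{equation}
where $H,b_j,c_j\in\R$. Colombo, Mari and Rigoli \cite[Thm.~1.6]{cmr} gave conditions under which a domain with $\Ric\ge0$ that carries such a graph is a Riemannian product. In their introduction they asked for a counterpart under the bound $\Ric\ge-(m-1)\kappa^2$, $\kappa>0$. This paper provides one. The models are the following.

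\begin{example}[\textbf{The standard examples}]\label{ex}
Let $k\in\R$, let $I$ be $[0,T]$ or $[0,\infty)$, and let $(N,\sigma_N)$ be complete, connected and without boundary. Consider
\[
\Om=I\times N,\qquad \sigma=\di t^2+e^{2kt}\sigma_N .
\]
A \emph{standard example with exponent $k$} is a solution $u=u(t)$ of \eqref{cap} with $u'>0$ in the interior of $I$. Its slope angle $\arctan u'$, seen as a function $\vartheta$ of the height, solves
\begin{equation}\label{ode}
\vartheta'=\frac{H}{\sin\vartheta}-\lambda
\end{equation}
with $\lambda=(m-1)k$. In particular, $u=t\tan\gamma$ is a solution with $H=(m-1)k\sin\gamma$. The examples of \cite{cmr} are those with $k=0$. If $N=\R^{m-1}$, $I=[0,\infty)$ and $k=-\kappa<0$, then $\Omega$ is a horoball in the hyperbolic space $\mathbb H^m_\kappa$ of curvature $-\kappa^2$.
\end{example}

As in \cite{cmr}, $\Om$ is called \emph{parabolic} if each compact set has zero capacity, the test functions being allowed not to vanish on $\partial\Omega$. Our main theorem has this consequence for graphs resting on a single plate.

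\begin{theorem}[\textbf{Horoballs}]\label{thm-horo}
Let $M^m$ be complete with $\Ric\ge-(m-1)\kappa^2$, $\kappa>0$, and let $\Omega\subset M$ be a smooth domain with parabolic closure. Let $u\ge0$ solve \eqref{cap} with
\[
u=0,\qquad \partial_{\bar\eta}u=-\tan\gamma\qquad\text{on }\partial\Omega,
\]
where $\gamma\in(0,\pi/2)$. Suppose that a Killing field $X$ on $\Om$, possibly unbounded, satisfies $(X,\bar\eta)\le0$ and $(X,\bar\eta)\not\equiv0$ on $\partial\Omega$. Then
\[
-(m-1)\kappa\sin\gamma\le H\le0 .
\]
Equality holds on the left if and only if $m\in\{2,3\}$, $\Omega$ is isometric to a horoball of $\mathbb H^m_\kappa$, and $u=\tan\gamma\,\mathrm{dist}(\cdot,\partial\Omega)$.
\end{theorem}

These horoballs do satisfy the hypotheses. In the half-space model the dilation field is transversal to $\{x_m=1\}$, and the Dirichlet integral on $\{x_m\ge1\}$ is the Euclidean one with weight a multiple of $x_m^{2-m}$. For $m\le3$, Euclidean balls of radius $r$ have weighted volume $O(r^2\log r)$, which gives parabolicity.

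\subsubsection*{Earlier work on overdetermined problems}

Rigidity for overdetermined problems starts with Serrin \cite{serrin}. Farina and Valdinoci \cite{fv} treated unbounded Euclidean domains by means of a geometric Poincar\'e inequality, and Farina, Mari and Valdinoci \cite{fmv} carried the method to manifolds with $\Ric\ge0$. For semilinear problems in negative curvature, studied by moving planes, see Espinar and Mao \cite{em}.

After \cite{cmr}, Lian and Sicbaldi \cite{ls} characterized the half-plane for a class of prescribed mean curvature problems in $\R^2$. The result closest to ours is the splitting theorem of Colombo, Farina, Magliaro, Mari and Rigoli \cite{cfmmr}. It allows the mean curvature to depend on $u$ and, in some cases, $\{c_j\}$ to be unbounded; we do not consider these two extensions. It requires $\Ric\ge0$, volume growth $o(r^2\log r)$, a bounded Killing field, and either conditions on the Dirichlet data or a lower bound on the sectional curvature. We know of no previous splitting theorem for \eqref{cap} under a negative Ricci lower bound. The warped products of Example \ref{ex} are familiar from the work of Li and Wang \cite{lw}, and the threshold for $H$ recalls da Silveira's characterization of horospheres among stable CMC surfaces \cite{ds}.

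\subsubsection*{Assumptions and main results}

Write $B_r$ for the metric balls of $\Om$ centered at a fixed point. We assume that, for some $\kappa\ge0$,
\begin{equation}\label{hyp}
\Ric\ge-(m-1)\kappa^2\quad\text{on }\Omega,\qquad\quad \liminf_{r\to\infty}\frac{\log|B_r|}{r^2}<\infty .
\end{equation}
By volume comparison, the second condition holds for each domain of a complete manifold with $\Ric\ge-K(1+r^2)$, which is the setting of \cite{cmr}.

Let $\Sigma=(\Om,g)$, $g=\sigma+\di u\otimes\di u$, be the graph, with gradient $\nabla$, norm $\|\cdot\|$ and exterior conormal $\eta$. Integrals over $\Sigma$ and its boundary refer to the measures of $g$. Put $\theta=\arctan|Du|$, and let $\partial_*\Sigma$ be the union of the boundary components with $c_j\ne0$.

\begin{definition}
A solution of \eqref{cap} is \emph{stable} if
\[
Q(w):=\int_\Sigma\cos^2\theta\,\|\nabla w\|^2-\int_{\partial_*\Sigma}w^2\cot\theta\;\partial_\eta\theta\ \ge\ 0
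\]
for each $w\in\lip_c(\Om)$ that vanishes on $\partial\Sigma\setminus\partial_*\Sigma$.
\end{definition}

The form $Q$ is the second variation of the capillary energy \cite{rs} for the normal speed $w\cos\theta$, with no volume constraint. Unlike in \cite{cfmmr}, the variations may move the boundary. All standard examples are stable, by \eqref{poinc} below.

\begin{definition}
A solution of \eqref{cap} \emph{lies between two plates} if $0\le u\le b$ and the pairs $(b_j,c_j)$ take exactly the two values $(0,-\tan\gamma_0)$ and $(b,\tan\gamma_1)$, with $\gamma_0,\gamma_1\in(0,\pi/2)$. Its \emph{parameter} is the unique $\lambda$ for which \eqref{ode} has a solution with $\vartheta(0)=\gamma_0$ and $\vartheta(b)=\gamma_1$.
\end{definition}

If $\gamma_0=\gamma_1$, then $\lambda=H/\sin\gamma_0$. Otherwise $\lambda$ is determined by $\int_{\gamma_0}^{\gamma_1}(H/\sin\vartheta-\lambda)^{-1}\di\vartheta=b$. Indeed, this integral is a monotone bijection onto $(0,\infty)$ from the half-line of those $\lambda$ for which the integrand has the sign of $\gamma_1-\gamma_0$. For minimal graphs, $\lambda=(\gamma_0-\gamma_1)/b$.

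\begin{theorem}\label{main}
Let $\Om$ be parabolic and satisfy \eqref{hyp}. Let $u$ be a non-constant, stable solution of \eqref{cap} with $\{c_j\}$ bounded. Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $\kappa=0$. In this case set $\lambda=0$.
\item[(B)] $|c_j|=\tan\gamma$ for all $j$ and some $\gamma\in(0,\pi/2)$, and $\sup_jb_j<\infty$ if $H>0$. In this case set $\lambda=H/\sin\gamma$.
\item[(C)] $u$ lies between two plates with parameter $\lambda$, and either $\lambda H\le0$ or $|H|\ge(m-1)\kappa$.
\end{itemize}
Then
\begin{equation}\label{sharp}
|\lambda|\le(m-1)\kappa .
\end{equation}
If equality holds, as it always does in case (A), then $(\Omega,u)$ is a standard example with exponent $\lambda/(m-1)$, and $N$ is parabolic with $\Ric_N\ge0$.

The same conclusions hold if stability is replaced by the existence of a Killing field $X$ on $\Om$ such that
\begin{equation}\label{transv}
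c_j(X,\bar\eta)\ge0\ \text{ on $\partial_j\Omega$ for all $j$},\qquad c_j(X,\bar\eta)\not\equiv0\ \text{ on $\partial_j\Omega$ for some $j$},
\end{equation}
together with one of these conditions:
\begin{itemize}
\item[(K1)] $X$ is bounded;
\item[(K2)] for each $j$, either $c_j<0$ and $b_j=\inf u$, or $c_j>0$ and $b_j=\sup u$; moreover, $H\ne0$ or $u$ is bounded.
\end{itemize}
In the equality case, $(X,\partial_t)$ is then a positive constant. If in addition $\kappa>0$, then $m\in\{2,3\}$ and $\Omega$ is a horoball of $\mathbb H^m_\kappa$ or the region between two concentric horospheres.
\end{theorem}

\begin{remark}
Case (A) with (K1) contains \cite[Thm.~1.6]{cmr}. The requirement there that $u$ be constant on $\partial\Omega$ or that $|\partial\Omega\cap B_r|$ have controlled growth is removed, and the curvature bound outside $\Omega$ is weakened to the volume condition in \eqref{hyp}. For minimal graphs between two plates, \eqref{sharp} reads
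\[
|\gamma_0-\gamma_1|\le(m-1)\kappa\, b .
\]
We do not know whether \eqref{sharp} holds for two plates in the one remaining range, namely $\gamma_0\ne\gamma_1$, $\lambda H>0$ and $|H|<(m-1)\kappa$. Nor do we know whether the volume condition can be dropped.
\end{remark}

\begin{remark}[\textbf{Sharpness}]
Standard examples over a flat torus attain equality in \eqref{sharp} in every dimension. The next two examples are stable by \eqref{R} and \eqref{poinc}.

Below the threshold, $\Omega$ need not be a standard example of any exponent. Let $m\ge3$ and $|H|<(m-1)\kappa\sin\gamma$. On $[0,1]\times\mathbb T^{m-1}$ take $u=t\tan\gamma$ and the metric $\di t^2+\sum e^{2a_it}\di x_i^2$, with $\sum a_i=H/\sin\gamma$. The Ricci eigenvalues are $-\sum a_i^2$ and $-a_i\sum_l a_l$, so \eqref{hyp} holds when the $a_i$ are distinct but close to each other.

Parabolicity is needed as well. Write the metric of $\mathbb H^m_\kappa$ as $\di t^2+\cosh^2(\kappa t)\sigma_N$ and let $\Omega=\{t>t_0\}$, where $\tanh(\kappa t_0)>\sin\gamma$. The solution of $s'=(m-1)\kappa(\sin\gamma-s\tanh\kappa t)$, $s(t_0)=\sin\gamma$, stays in $[\sin\gamma,1)$. Then $u'=s/\sqrt{1-s^2}$ defines a non-standard example of type (B) with $\lambda=(m-1)\kappa$.
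\end{remark}

When $\kappa>0$, the integrand in the Poincar\'e inequality of \cite{cmr} has no sign. In case (B) we prove instead the sharp estimate $\theta\le\gamma$, and we test $Q$ with vertical translations. In case (C) we correct the integrand by a divergence when $\lambda H\le0$, and we use a complex valued test function when $\lambda H>0$. All cases rely on the next estimate. It is a variant of \cite[Thm.~1.12]{cmr} that needs no information on the size of $\partial\Omega$ or on the boundary values of $u$.

\begin{theorem}\label{thm-grad}
Let $\Om$ satisfy \eqref{hyp}. Let $0\le u\in C^2(\Omega)\cap C^1(\Om)$ have constant mean curvature $H$, with $\sup_{\partial\Omega}|Du|<\infty$. Then $|Du|\le C_0e^{C_1u}$ for some constants $C_0,C_1$. If $\kappa=0$, then $|Du|$ is bounded.
\end{theorem}

\section{Preliminaries}

Hereafter $n=m-1$, and $C$ denotes positive constants that may change from line to line. By Schauder theory, solutions of \eqref{cap} are smooth on $\Om$. When $\Om$ is parabolic, we fix $\varphi_i\in\lip_c(\Om)$ with
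\[
0\le\varphi_i\le1,\qquad \varphi_i=1\ \text{ on }B_i,\qquad\int_\Omega|D\varphi_i|^2\di x\to0 .
\]

\subsection{CMC graphs}

Set $W=\sqrt{1+|Du|^2}$, $\Theta=\cos\theta=1/W$ and $s=\sin\theta$. Then $\di x_g=W\di x$ and
\[
\|\nabla u\|=s,\qquad\|\nabla\varphi\|\le|D\varphi|,\qquad\langle\nabla\varphi,\nabla u\rangle=\Theta^2(D\varphi,Du).
\]
In particular, $\int_\Sigma\|\nabla\varphi_i\|^2\to0$ if $W$ is bounded. We recall from \cite[Sec.~2]{cmr} that
\begin{equation}\label{jac}
\Delta_gu=H\Theta,\qquad\Delta_g\Theta=-q\Theta,\qquad q:=\|\II\|^2+\Theta^2\Ric(Du,Du)\ge\frac{H^2}{m}-n\kappa^2,
\end{equation}
where $\II=\Theta D^2u$ is the second fundamental form of $\Sigma$. Moreover, if $X$ is a Killing field, then $v=(Du,X)$ solves
\begin{equation}\label{lin}
\diver_g(\Theta^2\nabla v)=0 .
\end{equation}

On $\{Du\ne0\}$ let $\nu=Du/|Du|$ and $\mathbf e=\nabla u/s$. Let $A$ be the restriction of $D\nu$ to the level sets of $u$, and let $h$ be its trace. Decompose $\nabla\theta=a\,\mathbf e+\nabla_\top\theta$ orthogonally. From $\di\Theta=-\II(\nabla u,\cdot)$ we get $\II(\mathbf e,\cdot)=\di\theta$, while $\II=sA$ on level sets. Therefore $H=a+sh$ and
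\begin{equation}\label{R}
R:=q-\|\nabla\theta\|^2=\|\nabla_\top\theta\|^2+s^2\big(|A|^2+\Ric(\nu,\nu)\big),\qquad\Delta_g\theta=R\cot\theta,
\end{equation}
the last identity being a rewriting of $\Delta_g\Theta=-q\Theta$. For $k\in\R$ with $|k|\ge\kappa$, define
\[
P_k=\|\nabla_\top\theta\|^2+s^2\big(|A-k\,\mathrm{Id}|^2+\Ric(\nu,\nu)+nk^2\big).
\]
Expanding the square, we obtain
\begin{gather}
R=P_k+2ks^2(h-nk)=P_k+2ks(H-nks-a),\label{RP}\\
P_k\ge\|\nabla_\top\theta\|^2+\frac{s^2(h-nk)^2}{n}+n(k^2-\kappa^2)s^2\ge0.\label{Plow}
\end{gather}
The function $\theta$ is locally Lipschitz on $\Om$. Almost everywhere on $\{Du=0\}$ we have $D^2u=0$, hence $R=0$, and this set is null if $H\neq0$. On it we set $P_k$, $a$ and $sh$ equal to zero, so that \eqref{RP} holds a.e.\ on $\Omega$.

\subsection{The stability form}

\begin{lemma}\label{lem-Q}
Let $u$ solve \eqref{cap}, and let $f$ be locally Lipschitz on $\Om$ with $f=\tan\theta$ on $\partial\Omega$. For each $\varphi\in\lip_c(\Om)$,
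\begin{align*}
Q(\varphi f)={}&-\int_\Sigma\varphi^2\Big(R+\frac{\|\nabla\theta\|^2}{\Theta^2}-\Theta^2\|\nabla f\|^2\Big)\\
&+2\int_\Sigma\varphi\,\big\langle\nabla\varphi,\ \Theta^2f\nabla f-\tan\theta\,\nabla\theta\big\rangle+\int_\Sigma\Theta^2f^2\|\nabla\varphi\|^2 .
\end{align*}
\end{lemma}

\begin{proof}
The smooth function $\log W$ has gradient $\tan\theta\,\nabla\theta$, which vanishes where $Du=0$. Thus the boundary integral in $Q(\varphi f)$ equals $\int_\Sigma\diver_g(\varphi^2\nabla\log W)$. To conclude, note that \eqref{jac} gives $\Delta_g\log W=q+\tan^2\theta\|\nabla\theta\|^2=R+\Theta^{-2}\|\nabla\theta\|^2$.
\end{proof}

The choice $f=\tan\theta$ yields the identity behind the geometric Poincar\'e inequality of \cite{cmr}:
\begin{equation}\label{poinc}
Q(\varphi\tan\theta)=\int_\Sigma s^2\|\nabla\varphi\|^2-\int_\Sigma R\varphi^2 .
\end{equation}

\section{Global gradient bounds for CMC graphs}

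\subsection{Proof of Theorem \ref{thm-grad}}

The area estimate used in \cite{cmr} comes from a calibration of the whole graph, which produces boundary terms. We calibrate only the steep part, which does not meet $\partial\Omega$. Let $\delta=\frac14\inf_{\partial\Omega}\Theta$. The set $\{\Theta\le2\delta\}$ lies in $\Omega$, and $s^2\ge3/4$ on it.

\medskip\noindent\emph{Step 1. There is a constant $C$ such that, for each $r>0$,}
\begin{equation}\label{area}
\int_{B_r\cap\{\Theta\le\delta\}}e^{-u}\,\di x_g\le C|B_{r+1}| .
\end{equation}
Let $F=(2\delta-\Theta)_+$ and $\chi=\min\{F/\delta,1\}$, so that $F^2\le\chi$. Take $0\le\varphi\le1$ with $|D\varphi|\le1$, equal to $1$ on $B_r$ and to $0$ outside $B_{r+1}$. Put $\mathcal A=\int_\Sigma\chi\varphi^2e^{-u}$, $\mathcal V=|B_{r+1}|$ and $\zeta=\varphi^2e^{-u/2}$.

On $\{F>0\}$ we have $\Delta_gF\ge-n\kappa^2\Theta$. We test this with $F\zeta^2$ and use $\|\nabla\zeta\|\le3\varphi e^{-u/2}$ to find
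\[
\int_\Sigma\zeta^2\|\nabla F\|^2\le4\int_\Sigma F^2\|\nabla\zeta\|^2+2n\kappa^2\mathcal V\le C(\mathcal A+\mathcal V).
\]
Next, $\diver_g(\chi\varphi^2e^{-u}\nabla u)$ has zero integral. Since $|\langle\nabla\varphi,\nabla u\rangle|\le\Theta$ and $\Theta\,\di x_g=\di x$,
\[
\frac34\mathcal A\le(|H|+2)\mathcal V+\frac1\delta\int_{\{\delta<\Theta<2\delta\}}\zeta\|\nabla F\|\,\di x_g\le C\mathcal V+C\sqrt{\mathcal V(\mathcal A+\mathcal V)} .
\]
In the last step we used that $\di x_g\le\delta^{-1}\di x$ on the domain of integration. Hence $\mathcal A\le C\mathcal V$, which proves \eqref{area}.

\medskip\noindent\emph{Step 2.} Let $C_1>0$ be such that
\[
\mu:=\frac34C_1^2-\Big(C_1|H|+n\kappa^2-\frac{H^2}{m}\Big)_+>0 .
\]
Every large $C_1$ is admissible, and so is every small $C_1$ if $\kappa=0$. It is therefore enough to prove that $f_0:=\delta e^{-C_1u}-\Theta\le0$.

Suppose not. On $\{f_0>0\}$, \eqref{jac} gives
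\[
\Delta_gf_0=\delta e^{-C_1u}(C_1^2s^2-C_1H\Theta)+q\Theta\ge\mu\delta e^{-C_1u}\ge\mu f_0 .
\]
Fix $0<\eps<\sup f_0$ and let $f$ be the multiple of $(f_0-\eps)_+$ with $\sup f=1$. On $\{f>0\}$ we have $\Delta_gf\ge\mu f$ and $\Theta<\delta$, and $u$ is bounded there. By \eqref{area},
\[
I_p(r):=\int_{B_r}f^p\,\di x_g\le C|B_{r+1}|,
\]
with $C$ independent of $p\ge2$ and $r$. We conclude by a standard growth argument, cf.\ \cite{prs}. Testing with $f^{p-1}\varphi^2$ gives $\mu(p-1)\int_\Sigma f^p\varphi^2\le\int_\Sigma f^p\|\nabla\varphi\|^2$. Thus $I_p(t+d)\ge eI_p(t)$ for all $t$ if $p=1+e/(\mu d^2)$.

Given $L>0$, let $\beta=\mu/(2eL)$, and choose $r_0$ so that $B_{r_0}\cap\{f>e^{-\beta}\}$ has $g$-measure $\alpha>0$. For large $r$, iterate $\lceil Lr^2\rceil$ times with $d=(r-r_0)/\lceil Lr^2\rceil$. Then $\beta p=(L/2+o(1))r^2$, so
\[
C|B_{r+1}|\ge I_p(r)\ge\alpha\,e^{Lr^2-\beta p}=e^{(L/2+o(1))r^2}\qquad\text{as }r\to\infty .
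\]
Since $L$ is arbitrary, this contradicts \eqref{hyp}. \qed

\subsection{Comparison with the standard examples}

The next lemma is an estimate of Modica type \cite{modica}. Euclidean versions for overdetermined problems, and their combination with Hopf's lemma, are due to Ruiz, Sicbaldi and Wu \cite{rsw} and to Lian and Sicbaldi \cite{ls}.

\begin{lemma}\label{lem-mod}
Let $\Om$ be parabolic with $\Ric\ge-n\kappa^2$, let $u\ge0$ solve \eqref{cap}, and let $|k|\ge\kappa$. Let $J\subset(0,\pi/2)$ be an open interval on which $\rho(\theta):=H-nk\sin\theta$ is positive, and let $U$ be a primitive of $\sin\theta/\rho(\theta)$ on $J$. For $z_0\in\R$, set
\[
O=\{\theta\in J,\ U(\theta)-u>z_0\}\subset\Om .
\]
If $O\cap\partial\Omega=\emptyset$ and $\theta(O)$ is contained in a compact subset of $J$, then $O=\emptyset$.
\end{lemma}

\begin{proof}
Let $Z=U(\theta)-u$ and $Z_{\mathbf e}=\langle\nabla Z,\mathbf e\rangle=s(a-\rho)/\rho$. We have $\nabla\theta=(\rho/s)(\nabla Z+s\mathbf e)$ and $U''=H\Theta/\rho^2$. By \eqref{R} and \eqref{RP},
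\begin{equation}\label{Dtheta}
\Delta_g\theta\ge2k\Theta(\rho-a)\qquad\text{on }\{Du\ne0\}.
\end{equation}
It follows that, on $O$,
\begin{gather*}
\Delta_gZ=\frac s\rho\Delta_g\theta+\frac{H\Theta}{\rho^2}\|\nabla\theta\|^2-H\Theta\ge\frac{H\Theta}{s^2}\|\nabla Z\|^2-2\Theta\Big(k-\frac Hs\Big)Z_{\mathbf e},\\
\langle\nabla\theta,\nabla Z\rangle=\frac\rho s\|\nabla Z\|^2+\rho Z_{\mathbf e}.
\end{gather*}
Let $\omega(\theta)>0$ solve $\rho\,\omega'=2\Theta(k-H/s)\,\omega$ on $J$. The terms in $Z_{\mathbf e}$ cancel in $\diver_g(\omega\nabla Z)$, which is therefore at least $-L\omega\|\nabla Z\|^2$ on $O$, for a constant $L>0$.

Define $f=e^{LZ}-e^{Lz_0}$ on $O$ and $f=0$ elsewhere. This function is bounded, locally Lipschitz and zero on $\partial\Omega$, and $\diver_g(\omega\nabla f)\ge0$ on $O$. As $\omega$ and $W$ are bounded on $O$,
\[
\int_O\omega\varphi_i^2\|\nabla f\|^2\di x_g\le4\int_O\omega f^2\|\nabla\varphi_i\|^2\di x_g\le C\int_\Omega|D\varphi_i|^2\di x\to0 .
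\]
So $f$ is constant, hence zero.
\end{proof}

\begin{corollary}\label{cor-mod}
Let $\Om$ be parabolic and satisfy \eqref{hyp}. Let $u$ solve \eqref{cap} with data as in (B), $H\ne0$ and $|H|\ge n\kappa\sin\gamma$. Then $\theta\le\gamma$ on $\Omega$.
\end{corollary}

\begin{proof}
If $H>0$, test the equation with $f\varphi_i^2$, where $f=\min\{(u-\sup_jb_j)_+,1\}$. This gives $H\int_\Omega f\varphi_i^2\le2\int_\Omega f\varphi_i|D\varphi_i|$, hence $H^2\int_\Omega f\varphi_i^2\le4\int_\Omega|D\varphi_i|^2\to0$. Thus $u$ is bounded above, and we can replace it by $\sup u-u$. In all cases we may therefore assume $H<0$ and $u\ge0$.

Take $nk=H/\sin\gamma$ and $J=(\gamma,\pi/2)$ in Lemma \ref{lem-mod}, so that $\rho=n|k|(\sin\theta-\sin\gamma)$. The function $U$ is bounded above and tends to $-\infty$ at $\gamma$. Fix any $z_0$. On $O$ we have $U(\theta)>z_0$, so $\theta$ stays away from $\gamma$. Also $u\le\sup U-z_0$ on $O$, so $\theta$ stays away from $\pi/2$ by Theorem \ref{thm-grad}. Hence $O=\emptyset$ for each $z_0$.
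\end{proof}

\section{Splitting of capillary graphs}

Throughout this section, $\Om$ is parabolic and satisfies \eqref{hyp}, and $u$ is a non-constant solution of \eqref{cap}. In the five propositions below we also assume that $|Du|$ is bounded. This will be verified in the proof of Theorem \ref{main}.

\subsection{Monotonicity and stability in presence of Killing vectors}

Under (K1), the next result is essentially contained in \cite[Sec.~4]{cmr}.

\begin{proposition}\label{prop-mono}
Let $X$ be a Killing field satisfying \eqref{transv}, and assume (K1) or (K2). Then $v=(Du,X)$ is positive on $\Omega$, and for each $w\in\lip_c(\Om)$ vanishing on $\partial\Sigma\setminus\partial_*\Sigma$,
\begin{equation}\label{picone}
Q(w)\ge\int_\Sigma\Theta^2v^2\|\nabla(w/v)\|^2 .
\end{equation}
In particular, $u$ is stable.
\end{proposition}

\begin{proof}
We first show that $v\ge0$. By \eqref{transv}, this is true on $\partial\Omega$. Under (K1), $v$ is bounded, and testing \eqref{lin} with $v_-\varphi_i^2$ gives $\int_\Sigma\Theta^2\varphi_i^2\|\nabla v_-\|^2\le C\int_\Sigma\|\nabla\varphi_i\|^2\to0$. So $v_-=0$.

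Assume (K2), and let $\Phi_t$ be the local flow of $X$. Fix $\eps,\delta>0$, and let $E$ be the open set of points whose orbit stays in $\Omega$ for $0\le t\le\eps$. The function $\tilde u=u\circ\Phi_\eps$ has mean curvature $H$ and bounded gradient on $E$. Put $f=(u-\tilde u-\delta)_+$ on $E$ and $f=0$ elsewhere.

We claim that the support of $f$ lies in $E$. Let $x$ belong to the support. Since $|X|$ is constant along orbits and $\Om$ is complete, passing to the limit gives an orbit segment in $\Om$, of duration $\eps$, from $x$ to a point $y$ with $u(x)\ge u(y)+\delta$. Let $d$ be the distance from a component $\partial_j\Omega$.
\begin{itemize}
\item[-] If $c_j<0$, then $Xd\ge-Cd$ locally near $\partial_j\Omega$, by \eqref{transv}. By Gronwall's inequality, a segment that meets $\partial_j\Omega$ lies in it at all earlier times. This gives $u(x)=\inf u$, which is impossible.
\item[-] If $c_j>0$, then $Xd\le Cd$, and a segment that meets $\partial_j\Omega$ lies in it at all later times. This gives $u(y)=\sup u$, which is again impossible.
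\end{itemize}
Hence $x\in E$, as claimed.

Let $V=Du/W$, and define $\tilde V$ in the same way from $\tilde u$. On $\{f>0\}$ we have $|V-\tilde V|\le|Df|$ and $|Df|^2\le C(V-\tilde V,Df)$. Set $F=f$ if $u$ is bounded, and $F=\min\{f,1\}$ otherwise. Testing $\diver(V-\tilde V)=0$ with $F\varphi_i^2$ gives
\begin{equation}\label{comp}
\int_\Omega\varphi_i^2|DF|^2\le C\int_\Omega\varphi_iF\,|V-\tilde V|\,|D\varphi_i| .
\end{equation}
If $u$ is bounded, then $F|V-\tilde V|\le C|DF|$. Otherwise $H\neq0$, and we use $|V-\tilde V|\le2$ together with
\[
\int_\Omega\varphi_i^2F^2\le C\int_\Omega\big(\varphi_i^2|DF|^2+|D\varphi_i|^2\big),
\]
which follows by testing $\diver V=H$ with $F^2\varphi_i^2$. In both cases \eqref{comp} implies $\int_\Omega\varphi_i^2|DF|^2\le C\int_\Omega|D\varphi_i|^2\to0$, so $F=0$. Letting $\delta\to0$ and then $\eps\to0$, we get $v\ge0$.

By \eqref{transv} and the strong maximum principle, $v>0$ on $\Omega$. Along $\partial_*\Sigma$ we have $\nu=\pm\bar\eta$, and $D_\nu\nu=0$ because $|Du|$ is locally constant there. Since $(D_\nu X,\nu)=0$, the function $v/\tan\theta=(X,\nu)$ has zero normal derivative. That is,
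\[
\Theta^2\partial_\eta v=v\cot\theta\;\partial_\eta\theta\qquad\text{on }\partial_*\Sigma .
\]
Hopf's lemma now shows that $v>0$ on $\partial_*\Sigma$. If $w$ is supported in $\Omega\cup\partial_*\Sigma$, testing \eqref{lin} with $w^2/v$ gives equality in \eqref{picone}. In general, apply this to $(|w|-\delta)_+$ and use Fatou's lemma as $\delta\to0$.
\end{proof}

\subsection{Graphs with constant contact angle}

\begin{proposition}\label{prop-B}
Let $u$ be stable with data as in (B), $\lambda\neq0$ and $|\lambda|\ge n\kappa$. Then $\theta\equiv\gamma$ and $P_{\lambda/n}\equiv0$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor-mod}, $\theta\le\gamma$, with equality on the boundary. Hence $\partial_\eta\theta\ge0$. From $Q(\varphi_i)\ge0$ we obtain
\[
\cot\gamma\int_{\partial\Sigma}\varphi_i^2\,\partial_\eta\theta\le\int_\Sigma\|\nabla\varphi_i\|^2\to0,
\]
so $\partial_\eta\theta\equiv0$. Let $k=\lambda/n$. Since $\rho=\lambda(\sin\gamma-\sin\theta)$, inequality \eqref{Dtheta} shows that the non-positive function $\xi=\theta-\gamma$ satisfies
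\[
\Delta_g\xi+2k\Theta\langle\mathbf e,\nabla\xi\rangle-2nk^2\xi\ge0\qquad\text{on }\{Du\ne0\}.
\]
By Hopf's lemma, $\xi$ vanishes at some interior point. By the strong maximum principle, its zero set is open in $\Omega$. Thus $\theta\equiv\gamma$. Then $a=0$, $R=0$ by \eqref{R}, and $P_k=0$ by \eqref{RP}.
\end{proof}

\subsection{Graphs between two plates}

Given a solution $\vartheta:[0,b]\to(0,\pi/2)$ of $\vartheta'=H/\sin\vartheta-nk$, we evaluate it, and all functions built from it, at the height $u$. We write
\[
S=\sin\vartheta,\qquad\xi=\theta-\vartheta .
\]
From $H=a+sh$ we get
\begin{equation}\label{gradxi}
\nabla\xi=\nabla_\top\theta+\Big[H\Big(1-\frac sS\Big)-s(h-nk)\Big]\mathbf e .
\end{equation}
Below, $\varphi$ stands for any of the $\varphi_i$, and constants do not depend on $i$.

\begin{proposition}\label{prop-C1}
Let $u$ be stable and lie between two plates, with $\lambda\ne0$, $|\lambda|\ge n\kappa$ and $\lambda H\le0$. Then $P_{\lambda/n}\equiv0$.
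\end{proposition}

\begin{proof}
Let $k=\lambda/n$ and let $\vartheta$ join $\gamma_0$ to $\gamma_1$, so that $\xi=0$ on $\partial\Omega$. By \eqref{gradxi},
\[
\diver_g(\xi\nabla u)=-s^2(h-nk)-Hs^2\Big(\frac1S-\frac1s-\frac{\xi\Theta}{s^2}\Big).
\]
The last parenthesis is the first order Taylor remainder of $1/\sin$ at $\theta$. It is at least $\xi^2/2$, because $(1/\sin)''\ge1$. As $kH\le0$, \eqref{RP} gives $R\ge P_k+|kH|s^2\xi^2-2k\diver_g(\xi\nabla u)$. By stability and \eqref{poinc},
\begin{equation}\label{C1}
\int_\Sigma\big(P_k+|kH|s^2\xi^2\big)\varphi^2\le\int_\Sigma\|\nabla\varphi\|^2+4|k|\int_\Sigma s|\xi|\,\varphi\|\nabla\varphi\| .
\end{equation}
If $H\ne0$, the last term can be absorbed by Young's inequality. If $H=0$, then
\[
\diver_g(u\xi^2\nabla u)=s^2\xi^2-2u\xi s^2(h-nk).
\]
Integrating this against $\varphi^2$ and using \eqref{Plow}, we find $\int_\Sigma s^2\xi^2\varphi^2\le C\int_\Sigma(P_k\varphi^2+\|\nabla\varphi\|^2)$, so the last term of \eqref{C1} can again be absorbed. In both cases $\int_\Sigma P_k\varphi_i^2\le C\int_\Sigma\|\nabla\varphi_i\|^2\to0$.
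\end{proof}

When $\lambda H>0$ the Taylor remainder has the wrong sign, and we need a test function other than $\tan\theta$.

\begin{proposition}\label{prop-C2}
Let $u$ be stable and lie between two plates, with $\lambda>0$, $H>0$ and $\min\{\lambda,H\}\ge n\kappa$. Then $\lambda\le H$ and $P_{\lambda/n}\equiv0$.
\end{proposition}

\begin{proof}
Rescaling $\sigma$ and $u$, we may assume $H=1$.

\medskip\noindent\emph{Step 1: the comparison solution.} If $\lambda\le1$ (\emph{first case}), let $nk=\lambda$. If $\lambda>1$ (\emph{second case}), we shall take $nk\in(1,\lambda)$ close to $1$, so that $k>\kappa$. Let $\vartheta$ solve $\vartheta'=1/\sin\vartheta-nk$ with $\vartheta(0)=\gamma_0$, and put
\[
\tau=\tan\vartheta,\qquad\ell=S\tau'-\frac1{2S^2},\qquad\Lambda=\frac{2-3S^2}{2S^3}.
\]
Differentiation gives
\begin{equation}\label{tau}
\tau'=\frac{1-nkS}{S\cos^2\vartheta},\qquad\tau''=2\ell\,\tau'\cos\vartheta .
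\end{equation}
If $nk\le1$, then $\vartheta$ is increasing and stays below $\pi/2$ on $[0,b]$. Indeed, either it joins $\gamma_0$ to $\gamma_1$, or $nk=1$ and $\pi/2$ is an equilibrium. Moreover, $\tau'\ge1/(S(1+S))>1/2\ge k/2$. By Lemma \ref{lem-app}(ii),
\begin{equation}\label{strict}
\tau'>\frac k2,\qquad\tau'+\Lambda-\frac{\ell^2}{\tau'-k/2}>0\qquad\text{on }[0,b].
\end{equation}
These properties persist for $nk$ slightly larger than $1$. In the second case we fix such a $k$, asking also that $nk\sup_\Omega s<1$.

We have $\vartheta(b)=\gamma_1$ in the first case, and $\vartheta(b)\ge\gamma_1$ in the second by ODE comparison. Apply Lemma \ref{lem-mod} with $J=\{\rho>0\}\cap(0,\pi/2)$, $U(\gamma_0)=0$ and any $z_0>0$. Since $U(\vartheta(y))=y$, the set $O$ does not meet $\partial\Omega$. Also $\theta(O)\subset[\gamma_0,\sup\theta]\subset J$. We conclude that $\theta\le\vartheta$ on $\Omega$.

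\medskip\noindent\emph{Step 2: the test function.} By \eqref{strict}, the relation $(1-\cos\psi)\tau'=k$ defines a smooth function $\psi:[0,b]\to(0,\pi)$. Using \eqref{tau}, we find
\begin{equation}\label{psi}
k^2+\tau'^2\sin^2\psi=2k\tau',\qquad\psi'\tau'\sin\psi=-2k\ell\cos\vartheta,\qquad\psi'^2=\frac{2k\ell^2\cos^2\vartheta}{\tau'-k/2}.
\end{equation}
Consider the complex valued function
\[
w=\tau+e^{\mathrm i\psi}(\tan\theta-\tau).
\]
Since $\Theta(\tan\theta-\tau)=\sin\xi/\cos\vartheta$,
\[
e^{-\mathrm i\psi}\Theta\nabla w=\Big(\frac{\nabla\theta}{\Theta}-k\Theta\nabla u\Big)+\mathrm i\Big(\frac{\psi'\sin\xi}{\cos\vartheta}-\Theta\tau'\sin\psi\Big)\nabla u .
\]
By \eqref{psi}, it follows that
\[
\Theta^2\|\nabla w\|^2=\frac{\|\nabla\theta\|^2}{\Theta^2}-2ksa+2ks^2\Big[\tau'\Theta^2+2\ell\,\Theta\sin\xi+\frac{\ell^2\sin^2\xi}{\tau'-k/2}\Big].
\]
Define $\mathcal I=R+\Theta^{-2}\|\nabla\theta\|^2-\Theta^2\|\nabla w\|^2$. When we substitute \eqref{RP}, the terms $2ksa$ cancel; this is the reason for the choice of $\psi$. We then use
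\[
nk=\frac1S-\tau'\cos^2\vartheta,\qquad\cos^2\vartheta-\Theta^2=\sin^2\xi+2S\Theta\sin\xi
\]
to arrive at
\[
\mathcal I=P_k+2ks^2\left[\frac1s-\frac1S+\frac{\Theta\sin\xi}{S^2}+\Big(\tau'-\frac{\ell^2}{\tau'-k/2}\Big)\sin^2\xi\right]\qquad\text{a.e.}
\]
Since $\theta\le\vartheta$, Lemma \ref{lem-app}(i) and \eqref{strict} bound the square bracket from below by $\xi^2/C$. Set $G=|\xi|$ in the first case and $G=1$ in the second. In the second case, $s^2\le CP_k$ by \eqref{Plow}. Hence, in both cases,
\begin{equation}\label{coerc}
P_k+s^2G^2\le C\,\mathcal I .
\end{equation}

\medskip\noindent\emph{Step 3: use of stability.} Let $f=\operatorname{Re}w$ in the first case, and $f=\tau(b)-|w-\tau(b)|$ in the second. Then $\|\nabla f\|\le\|\nabla w\|$. Also $f=\tan\theta$ on $\partial\Omega$. This is clear in the first case. In the second, $w=\tan\gamma_0\le\tau(b)$ on the lower plate, and $|w-\tau(b)|=\tau(b)-\tan\gamma_1$ on the upper one.

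By \eqref{gradxi} and \eqref{Plow}, $\|\nabla\xi\|\le C(|\xi|+\sqrt{P_k})$ and $\|\nabla\theta\|\le C(1+\sqrt{P_k})$. Therefore
\[
\|\Theta^2f\nabla f-\tan\theta\,\nabla\theta\|=\|\Theta^2f\nabla(f-\tan\theta)+(f-\tan\theta)\nabla\theta\|\le C\big(G+\sqrt{P_k}\big),
\]
where in the first case we used $f-\tan\theta=(\cos\psi-1)(\tan\theta-\tau)$. Lemma \ref{lem-Q} and $Q(\varphi f)\ge0$ give
\begin{equation}\label{C2}
\int_\Sigma\mathcal I\varphi^2\le C\int_\Sigma\big(G+\sqrt{P_k}\big)\varphi\|\nabla\varphi\|+C\int_\Sigma\|\nabla\varphi\|^2 .
\end{equation}

It remains to control $G$ where $s$ is small. Let $\gamma_*=\min\{\gamma_0,\gamma_1\}$, and let $\chi(\theta)\in[0,1]$ be a smooth function equal to $1$ for $\theta\le\gamma_*/4$ and to $0$ for $\theta\ge\gamma_*/2$. It vanishes on $\partial\Omega$, so
\[
\int_\Sigma\chi\Theta\varphi^2=\int_\Sigma\chi\varphi^2\Delta_gu\le\int_\Sigma|\chi'|\,\|\nabla\theta\|\varphi^2+2\int_\Sigma\chi\varphi\|\nabla\varphi\| .
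\]
Where $\chi'\ne0$, both $s$ and $G$ have positive lower bounds, so $\|\nabla\theta\|\le C\mathcal I$ there by \eqref{coerc}. Hence $\int_\Sigma\chi\varphi^2\le C\int_\Sigma(\mathcal I\varphi^2+\|\nabla\varphi\|^2)$. Again by \eqref{coerc}, $G^2+P_k\le C(\mathcal I+\chi)$. Young's inequality in \eqref{C2} now yields
\[
\int_\Sigma\mathcal I\varphi_i^2\le C\int_\Sigma\|\nabla\varphi_i\|^2\to0 .
\]
So $P_k=0$ and $sG=0$. In the second case $u$ would be constant, and therefore only the first case occurs.
\end{proof}

\subsection{Splitting of stable solutions}

\begin{proposition}\label{prop-split}
Let $u$ be stable, and suppose that $P_k\equiv0$ for some $k$ with $|k|\ge\kappa$. Then $|k|=\kappa$, and $\Om=I\times N$ with metric $\di t^2+e^{2kt}\sigma_N$, for a closed interval $I\ne\R$. The manifold $N$ is complete and parabolic with $\Ric_N\ge0$, and $u=u(t)$ with $u'>0$ in the interior of $I$.
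\end{proposition}

\begin{proof}
As $u$ is not constant, \eqref{Plow} gives $|k|=\kappa$. It also gives $h=nk$ where $Du\neq0$, so $R=0$ a.e.\ by \eqref{RP}. Then $Q(\varphi_i\tan\theta)\to0$ by \eqref{poinc}. The Cauchy--Schwarz inequality for the non-negative form $Q$ shows that $\int_\Sigma\Theta^2\langle\nabla\tan\theta,\nabla\zeta\rangle=0$ for each $\zeta\in C^\infty_c(\Omega)$. By the strong maximum principle, $\tan\theta=|Du|>0$ on $\Omega$.

The vanishing of $P_k$ now implies $A=k\,\mathrm{Id}$ and $\nabla_\top\theta=0$ on all of $\Omega$. Hence
\begin{equation}\label{nu}
D_Y\nu=k\big(Y-(Y,\nu)\nu\big)\quad\text{for all }Y,\qquad Ds=(H-nks)\nu .
\end{equation}
By these equations, $\nu$ and $s$ extend smoothly to $\Om$. The field $\nu$ is normal to $\partial_j\Omega$, which is clear if $c_j\ne0$. If $c_j=0$, then $s=0$ and $Ds=H\nu$ on $\partial_j\Omega$, and $H\ne0$ because otherwise \eqref{nu} would force $s\equiv0$.

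Fix a boundary component $N$. We may suppose that $\nu$ points inward along $N$, the other case being symmetric. By completeness, the flow line $\Phi(t,y)$ of $\nu$ issuing from $y\in N$ exists up to the time $T(y)\in(0,\infty]$ at which it returns to $\partial\Omega$. By \eqref{nu}, $\Phi^*\sigma=\di t^2+e^{2kt}\sigma_N$. Flow lines meet the boundary orthogonally, so $\{T<\infty\}$ is open and $\di T=0$ on it. Each set $\{T=T_0\}$ with $T_0<\infty$ is also closed, as one sees by taking limits of flow lines. Hence $T$ is constant. The map $\Phi:I\times N\to\Om$ is thus a local isometry from a complete manifold, and it sends boundary to boundary. It is therefore a covering. Points of $N$ have one preimage, so $\Phi$ is an isometry.

For $Y$ tangent to $N$ we have $\Ric(Y,Y)=\Ric_N(Y,Y)-nk^2|Y|^2$, whence $\Ric_N\ge0$. Finally, a collar $[0,t_0]\times N$ is bi-Lipschitz to the Riemannian product, and the averages of the $\varphi_i$ over $t\in[0,t_0]$ show that $N$ is parabolic.
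\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $|\lambda|\ge n\kappa$, and put $k=\lambda/n$. We must prove that equality holds and that $\Omega$ splits. If $\lambda=0$, then $\kappa=0$ and we are in case (A). So we may suppose that $\lambda\ne0$ in cases (B) and (C).

The gradient of $u$ is bounded. This follows from Theorem \ref{thm-grad}, applied to $u-\inf u$, in cases (A) and (C), and from Corollary \ref{cor-mod} in case (B). Neither result uses stability. Hence, if a Killing field is given, $u$ is stable by Proposition \ref{prop-mono}.

Next, $P_k\equiv0$. In case (A) we have $R=P_0\ge0$, and we take $\varphi=\varphi_i$ in \eqref{poinc}. In case (B) we apply Proposition \ref{prop-B}. In case (C) we apply Proposition \ref{prop-C1} or \ref{prop-C2}. If $\lambda$ and $H$ are both negative, we first pass to $b-u$; this changes the signs of $H$, $\lambda$, $k$ and $A$, and leaves $P_k$ unchanged.

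Proposition \ref{prop-split} now gives $|\lambda|=n\kappa$ and the splitting. In case (C), $I$ is compact. In cases (A) and (B), if $I$ is unbounded then $u$ is linear in $t$, because $s'=H$ or $\theta\equiv\gamma$, respectively. As $\inf u>-\infty$, the interval $I$ is bounded below. After translating $t$ and rescaling $\sigma_N$, we obtain a standard example.

Suppose finally that a Killing field $X$ is given. Taking $w=\varphi_i\tan\theta$ in \eqref{picone} shows that $v/|Du|=(X,\partial_t)$ is a constant $\alpha>0$. On a fixed slice, the tangential part $Y$ of $X$ then satisfies $\mathcal L_Y\sigma_N=-2k\alpha\,\sigma_N$. Since $|Y|$ varies exponentially along orbits and $N$ is complete, $Y$ is complete. If $\kappa>0$, its flow contains a homothety of ratio less than $1$. The iterates of this homothety send each compact set into arbitrarily small balls around its fixed point. So $N$ is flat and simply connected, that is, $N=\R^n$, and parabolicity forces $n\le2$. If $I$ is unbounded, we are in case (B) with $u$ unbounded. Then $H<0$ by the proof of Corollary \ref{cor-mod}, so $k=-\kappa$ and $\Omega$ is a horoball.
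\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-horo}]
Condition \eqref{hyp} holds by volume comparison. If $H>0$, the first lines of the proof of Corollary \ref{cor-mod} give $u\le0$, a contradiction. If $H=0$, the left inequality is strict. If $H<0$, then (B), \eqref{transv} and (K2) hold, and Theorem \ref{main} applies. In the equality case $I=[0,\infty)$, because $u$ is constant on $\partial\Omega$, and $u=t\tan\gamma$. The converse is the computation in Example \ref{ex}.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem-app}
Let $\vartheta\in(0,\pi/2)$, $S=\sin\vartheta$ and $\Lambda=(2-3S^2)/(2S^3)$.
\begin{itemize}
\item[(i)] If $0<\theta\le\vartheta$, $s=\sin\theta$ and $\xi=\theta-\vartheta$, then
\[
\frac1s-\frac1S+\frac{\cos\theta\sin\xi}{S^2}\ge\Lambda\sin^2\xi .
\]
\item[(ii)] If $p\ge\dfrac1{S(1+S)}$, then $(p+\Lambda)\Big(p-\dfrac12\Big)>\Big(Sp-\dfrac1{2S^2}\Big)^2$.
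\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\cos\theta\sin\xi=s\cos\xi-S$ and $(S-s)^2=(1+\cos(\theta+\vartheta))(1-\cos\xi)$. So the left-hand side equals
\[
\frac{1-\cos\xi}{S^2}\Big(\frac{1+\cos(\theta+\vartheta)}{s}-s\Big)\ge\frac{1-\cos\xi}{S^3}\big(1+\cos(\theta+\vartheta)-S^2\big),
\]
where we used $s\le S$. Since $2\vartheta-|\xi|/2$ lies between $|\xi|/2$ and $\pi-|\xi|/2$,
\[
\cos(\theta+\vartheta)-\cos2\vartheta=2\sin\Big(2\vartheta-\frac{|\xi|}2\Big)\sin\frac{|\xi|}2\ge1-\cos\xi .
\]
Hence
\[
1+\cos(\theta+\vartheta)-S^2\ge2-3S^2+(1-\cos\xi)\ge(2-3S^2)\,\frac{1+\cos\xi}{2},
\]
and (i) follows.

(ii) The difference of the two sides is
\[
(1-S^2)p^2+\frac{2-S^2-S^3}{2S^3}\,p-\frac{2-3S^2}{4S^3}-\frac1{4S^4}.
\]
It is increasing for $p\ge0$, and its value at $p=1/(S(1+S))$ is
\[
\frac{3(1-S)(1-S^3)}{4S^4(1+S)}>0 . \qedhere
\]
\end{proof}

\end{document}
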